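# Sharp thresholds for detecting and reconstructing Watts–Strogatz small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the small-world graph of Cai, Liang and Rakhlin can be distinguished from an Erdős–Rényi graph, for every neighbourhood size $4\le k=o(n)$. For $1\ll k\ll n^{2/5}$, counting triangles is optimal among all tests, and we compute the limiting error. For larger $k$ there is a sharp threshold, whose constant we determine. Between $n^{2/5}$ and $n^{1/2}$ this constant is governed by the densest subgraph of a sparse random graph. For polynomially large $k$ we also determine the thresholds for partial and almost exact reconstruction.

## 1. Introduction

### 1.1 The model

Let $k$ be even with $4\le k=o(n)$, and let $\beta\in(0,1)$ be the rewiring probability. Put
$$\varepsilon=1-\beta,\qquad \tau=\frac{k}{n-1},\qquad \Lambda=\log\frac1\tau,\qquad c=k\varepsilon,\qquad q=\beta\tau .$$
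We identify graphs with their edge sets and adjacency matrices. The ring lattice $B$ joins points of $\mathbb Z_n$ at distance at most $k/2$. The hidden lattice is $X=\pi^{-1}B$, where $\pi$ is a uniformly random bijection from the vertices to $\mathbb Z_n$.

Let $F$ retain each edge of $X$ independently with probability $\varepsilon$. We observe $A=F\cup A_0$, where $A_0\sim G(n,q)$ is independent. This is exactly the model $\mathsf{WS}(n,k,\beta)$ of [CLR]. The edge probability on $X$ and the overall edge density are
$$p=q+\varepsilon(1-q),\qquad r=q+\tau(p-q)=\tau(1-\varepsilon q).$$
Let $P$ be the law of $A$ and let $Q=G(n,r)$. The least possible sum of the two testing errors is $1-\mathrm{TV}(P,Q)$. Corollary 3 treats the slightly different null $G(n,\tau)$ used in [CLR].

### 1.2 Previous results

* Cai, Liang and Rakhlin [CLR] showed that detection is possible if $\varepsilon\gtrsim\sqrt{\log n/n}\vee(\log n)/k$. Their lower bound concerns identifying $\pi$ exactly, so it does not bound the detection error.
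* Mao, Wein and Zhang studied the variant with independent uniform positions. In our notation, signed triangles succeed if $\varepsilon^3n\sqrt k\to\infty$ and $\liminf p/q>1$ [MWZ1]. That paper also gives lower bounds against low-degree polynomials.
* The best information-theoretic bounds I know are in [MWZ2], for the same variant with $\log^3n\le k\le n/\log^2n$. Detection and reconstruction are impossible if $n\varepsilon^2\to0$. They are possible if $n\varepsilon^2\gg\log n$ and $k\varepsilon\gg\log n$. The region $n^{-1/2}\ll\varepsilon\ll1/k$ is explicitly left open there.
* Ding, Wu, Xu and Yang [DWXY] studied the threshold for almost exact reconstruction when $k=o(\log n/\log\log n)$, and left larger $k$ open. The general theorem of Hou and Liu [HL] has a sparsity hypothesis that forces $k=o(\log n)$ for the ring lattice.

For $k=n^x$, the known bounds therefore differ by a power of $n$ when $x<1/2$, and by an unbounded factor when $x\ge1/2$.

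### 1.3 New results

The *density* of a graph is its number of edges divided by its number of vertices. Let $\rho(s)$ be the limit in probability of the maximum subgraph density of $G(n,s/n)$. Anantharam and Salez [AS] proved that it exists and characterized it. Let $D=\mathrm{KL}(\mathrm{Bern}(p)\|\mathrm{Bern}(r))$, and define
$$\theta=\sqrt{\frac3{32}}\;\frac{\varepsilon^3n(k-2)}{\sqrt k},\qquad\qquad I=\frac{\rho(kp)\,D}{p\,\Lambda}.$$

**Theorem 1 (detection).**

(a) If $\theta\to\infty$ or $\liminf I>1$, then $\mathrm{TV}(P,Q)\to1$.

(b) If $\theta\to0$ and $\limsup I<1$, then $\mathrm{TV}(P,Q)\to0$.

(c) If $\theta\to\theta_0\in(0,\infty)$, $k\to\infty$ and $\limsup I<1$, then $\mathrm{TV}(P,Q)\to2\Phi(\theta_0/2)-1$, where $\Phi$ is the standard normal distribution function. The signed triangle test attains this limit.

Call $k$ *polynomial* if $\liminf\log k/\log n>0$. Let $\mathrm{ov}$ be the maximum of $\mathbb E|\hat X\cap X|/|X|$ over all estimators $\hat X(A)$ with at most $nk/2$ edges.

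**Theorem 2 (reconstruction).** Let $k$ be polynomial.

(a) If $\limsup I<1$, then $\mathrm{ov}\to0$.

(b) If $\liminf I>1$, then $\liminf\mathrm{ov}>0$. In this case $\mathrm{ov}\to1$ if and only if $k\varepsilon\to\infty$.

For $0<x<1/2$, define $c_*(x)$ by $\rho(c_*(x))=\frac{1-x}{1-2x}$. For $k\sim n^x$ the thresholds are as follows.

| Range | Detection | Positive overlap |
|---|---|---|
| $0<x<2/5$ | $\varepsilon\asymp n^{-1/3}k^{-1/6}$, Gaussian window | $\varepsilon\sim c_*(x)/k$ |
| $2/5<x<1/2$ | $\varepsilon\sim c_*(x)/k$ | same as detection |
| $x=1/2$ | $\varepsilon\sim\log n/(k\log\log n)$ | same as detection |
| $1/2<x<1$ | $\varepsilon\sim2\sqrt{(1-x)\log n/n}$ | same as detection |

In the last two rows the overlap jumps from $0$ to $1$. At $x=2/5$, the limiting total variation grows continuously with $c$ until $\rho(c)=3$, and then jumps to $1$.

**Corollary 3.** Let $Q_0=G(n,\tau)$ and $\nu=\varepsilon qn\sqrt{\tau/2}$. Parts (a) and (c) of Theorem 1 hold with $Q_0$ in place of $Q$. Under the hypotheses of (b), $\mathrm{TV}(P,Q_0)=2\Phi(\nu/2)-1+o(1)$.

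The new content is the lower bounds, the sharp constants and the limiting error. We do not treat $I\to1$ or $k\asymp n$. The procedures that reach $I=1$ take exponential time.

Several ideas are borrowed. Signed triangles come from [BDER, MWZ1], and truncated second moments appear in [AV]. Second moments are used to rule out reconstruction in [BMNN]. Section 7 is a form of small subgraph conditioning [J]. Ding and Du [DD] found a threshold governed by $\rho$ in graph matching.

## 2. Preliminaries

We pass to subsequences freely, and "whp" means with probability tending to one. Given $\pi$, we name vertices by their positions, so that $X=B$. Let $J$ be the all-ones matrix and $w=B-\tau(J-\mathrm{Id})$. The matrix $w$ has zero diagonal, zero row sums, entries bounded by $1$, and absolute row sums at most $2k$.

We use two standard counting bounds: $(n)_v\ge(n/e)^v$, and $B$ has at most $(ek)^s$ subtrees with $s$ edges through a given vertex. Also,
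$$\sum_{i\le h}x^i/i!\le\xi^he^{x/\xi}\qquad(x\ge0,\ \xi\ge1).\tag{1}$$
We have $p\log(p/r)-p\le D\le p\log(p/r)$, and $D\asymp\varepsilon^2/\tau$ when $\varepsilon=O(\tau)$.

The overlap $\mathrm{ov}$ is nondecreasing in $\varepsilon$. Indeed, one can simulate the model with $\varepsilon'<\varepsilon$ by retaining each edge of $A$ with probability $\varepsilon'/\varepsilon$ and then adding independent edges.

### 2.1 The function $\rho$

By [AS], $\rho$ is continuous and nondecreasing. It is standard that $\rho(s)\ge\max(1,s/2)$, that $\rho(s)=1$ for $s\le1$, and that $\rho(s)\sim s/2$ as $s\to\infty$. Where $\rho>1$ it is strictly increasing: the densest subgraph then has linear size, so sprinkling edges increases its density.

Theorems 1 and 3 of [AS] give the following. Suppose that graphs $G_n$ converge locally to the Poisson($s$) Galton–Watson tree and $|G_n|/n\to s/2$. Then $n^{-1}\max_S(|G_n[S]|-t|S|)$ converges to a limit $\psi_s(t)\ge0$, which is positive exactly when $t<\rho(s)$.

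If $k\to\infty$ and $c\to c_0\in(0,\infty)$, then $F$ converges locally in probability to the Poisson($c_0$) tree. This follows from breadth-first exploration, together with the independence of bounded-depth neighbourhoods whose roots are more than $O(k)$ apart on the ring. Hence
$$n^{-1}\max_S\big(|F[S]|-t|S|\big)\to\psi_{c_0}(t)\quad\text{in probability.}\tag{2}$$

### 2.2 Coarse positions and cores

In this subsection $k$ is polynomial and $\delta>0$ is a small constant. Put $m=\lceil n/(\delta k)\rceil$ and $d=\lfloor km/(2n)\rfloor-1=O(1/\delta)$.

An injection $\varphi:S\to\mathbb Z_n$ induces the *labelling* $z(u)=\lfloor\varphi(u)m/n\rfloor\in\mathbb Z_m$. Let $G_z$ join two vertices of $S$ when their labels are at cyclic distance at most $d$. Then
$$G_z\subseteq\varphi^{-1}B,\qquad \varphi^{-1}B\setminus G_z\ \text{ has maximum degree at most }5\delta k.\tag{3}$$

The *core* $S_0$ of a graph $H\subseteq B$ is the largest vertex set, possibly empty, on which $H$ has minimum degree at least $\delta k$. Removing low-degree vertices one at a time gives
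$$|H[S]|-|H[S_0]|\le\delta k|S\setminus S_0|\quad(S\supseteq S_0),\qquad |H|\le k|S_0|/2+\delta kn.\tag{4}$$
Call $(S,\varphi)$ *dense* if $S\neq\emptyset$ and $B[S]\cap\varphi^{-1}B$ has minimum degree at least $\delta k$ on $S$.

**Lemma 4.** There are at most $(C_\delta k)^v$ dense pairs with $|S|=v$. They induce at most $C_\delta^v$ pairs $(S,z)$.

*Proof.* In the graph $B[S]\cap\varphi^{-1}B$, take a maximal set of centres at mutual distance at least $3$. Their neighbourhoods are disjoint, so there are at most $v/(\delta k)$ centres. The centres and their images can be chosen in at most $n^{2v/(\delta k)}=e^{o(v)}$ ways.

Every $u\in S$ is within two steps of a centre. So $(u,\varphi(u))$ lies in a square of side $2k+1$ around that centre and its image. These squares contain $O_\delta(kv)$ points in total, and they give $O_\delta(v)$ possible pairs $(u,z(u))$. Choose $v$ of them, using $\binom hv\le(eh/v)^v$. ∎

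## 3. Tests and estimators

### 3.1 Triangles

Let $Y(A)$ be the sum of $\prod_{f\in T}(A_f-r)$ over all triangles $T$ of $K_n$, divided by its standard deviation under $Q$. That standard deviation is $(1+o(1))\sqrt{k^3/6}$.

**Lemma 5.** If $\liminf\theta>0$, one can couple $A\sim P$ and $A^*\sim Q$ so that
$$Y(A)=Y(A^*)+(1+o(1))\theta+\mathcal R,\qquad \mathbb E\mathcal R^2=O(\varepsilon+\theta k^{-3/2})+o(\theta^2).$$

*Proof.* Condition on $\pi$ and put $\Delta=p-q\sim\varepsilon$. Write $A_f-r=Z_f+\Delta w_f$ and $A_f^*-r=Z_f^*$. Both $Z_f$ and $Z^*_f$ are centred, with variance at most $V_f$, where $V=rJ+\varepsilon B$. Couple the edges independently so that $\mathbb E(Z_f-Z_f^*)^2\le\varepsilon|w_f|$.

Expand the unnormalized sum in the variables $Z_f$. Since $B$ has $nk(k-2)/8$ triangles, the constant term is $\Delta^3\big(nk(k-2)/8+O(k^3)\big)$. After normalization it is $(1+o(1))\theta$.

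The linear part has variance at most $\varepsilon^4p\operatorname{tr}w^4\le4\varepsilon^4pnk^3$. By orthogonality, the quadratic part has variance
$$O\big(\varepsilon\operatorname{tr}((B+\tau J)V^2)\big)=O(\varepsilon k^3+\varepsilon^3nk^2).$$
The same bound holds for the difference between the cubic parts in $Z$ and in $Z^*$. Finally, $\varepsilon^4pn/\theta^2\asymp p/(\varepsilon^2nk)\to0$, because $p\le\varepsilon+\tau$ and $\varepsilon n\to\infty$. ∎

By Chebyshev's inequality, the test $Y>\theta/2$ succeeds when $\theta\to\infty$.

### 3.2 The scan

Suppose $\liminf I>1$. We may assume that $\varepsilon\to0$ and that $k$ is polynomial, for the following reasons.

* For detection, only bounded $\theta$ remains, so $\varepsilon=O(n^{-1/3})$. Since $D/p\le\Lambda$ eventually, $I>1$ forces $kp>1$. Hence $k\gtrsim n^{1/3}$.
* For reconstruction, replace $\varepsilon$ by $\min(\varepsilon,\tau^{1/2}+k^{-1/2})$. At the second value, both $I$ and $k\varepsilon$ tend to infinity.

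Put
$$a=\log\frac{p(1-r)}{r(1-p)},\qquad \ell(G)=\sum_{f\in G}\Big(aA_f-\log\frac{1-r}{1-p}\Big),\qquad\Psi(S,z)=\ell(G_z)-\Lambda|S|.$$
Under $Q$ we have $\mathbb Ee^{\ell(G)}=1$, so $\mathbb E\sum_{S,z}e^{\Psi(S,z)}\le(1+m\tau)^n$. Thus $\max\Psi=O_\delta(n)$ whp. To finish Theorem 1(a), it suffices to find constants $\delta,\gamma>0$ such that
$$\max\Psi\ge\gamma n\Lambda\quad\text{whp under }P.\tag{5}$$

Under $P$, given $(\pi,F)$, we have $\mathbb Ee^{\ell(G\setminus B)}\le1$ because $q\le r$. So for any family of at most $e^h$ graphs determined by $(\pi,F)$, with probability at least $1-e^{-n}$ all its members satisfy
$$\ell(G\setminus B)\le h+n.\tag{6}$$

**Case 1: $kp\to\infty$.** Here $I\sim kD/(2\Lambda)$. We use labellings of the whole vertex set. We first show that whp, uniformly in $z$,
$$\ell(G_z\cap B)=D|G_z\cap B|+o(nkD).\tag{7}$$

Let $\Xi_{uv}=B_{uv}(A_{uv}-p)$. Bernstein's inequality and a union bound show that whp $|s^\top\Xi s'|=O(n\sqrt{kp})$ for all sign vectors $s,s'$. For independent random signs $(s_i)_{i\in\mathbb Z_m}$,
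$$\sum_{u,v:\,z(v)=z(u)+j}\Xi_{uv}=\mathbb E_s\sum_{u,v}\Xi_{uv}s_{z(u)}s_{z(v)-j}.$$
Summing over $|j|\le d$ bounds the error in (7) by $O_\delta(an\sqrt{kp})$. If $p\ge2r$, then $D\gtrsim ap$. If $p<2r$, then $D\asymp a^2p$. Since $kp\to\infty$ and $kD\to\infty$, the error is $o(nkD)$ in both cases.

By (3) and (7), the true labelling $z^*$ has $\ell(G_{z^*})\ge(1-5\delta-o(1))nkD/2$. This proves (5) for small $\delta$.

For reconstruction, let $b(z)=1-|G_z\cap B|/|B|$. If $\varphi$ induces $z$, then by (4) the core of $B\cap\varphi^{-1}B$ misses at most $(b(z)+2\delta)n$ vertices. By Lemma 4, at most $\exp((b+2\delta)n\Lambda+O_\delta(n))$ labellings have $b(z)=b$.

Apply (6) to each of the at most $nk$ values of $b$. Together with (7), this shows that the maximizer $\hat z$ of $\ell(G_z)$ whp satisfies
$$(1-5\delta)\frac{kD}2\le(1-b(\hat z))\frac{kD}2+(b(\hat z)+2\delta)\Lambda+o(kD).$$
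Since $\liminf kD/(2\Lambda)>1$, we get $b(\hat z)=O(\delta)$. As $\delta$ is arbitrary, $\mathrm{ov}\to1$.

**Case 2: $kp\to c_0<\infty$.** Now $D/p\gtrsim\Lambda$, so $p/r\to\infty$. Therefore $c\to c_0$, $kq\to0$, $a\le\Lambda$ and $I\sim\rho(c_0)a/\Lambda$, with $c_0>1$.

Choose a constant $t<\rho(c_0)$ such that eventually $\Lambda\le ta$. By (2), whp some $S$ has $|F[S]|-t|S|\ge\psi_{c_0}(t)n/2$. By (3), whp $|F\setminus G_{z^*}|\le3\delta c_0n$. Hence
$$\Psi(S,z^*|_S)\ge an\big(\psi_{c_0}(t)/2-3\delta c_0\big)-O(n),$$
which proves (5) for small $\delta$.

For reconstruction, let $(S,z)$ maximize $\Psi$. Let $T=F\cap G_z$ have $j$ components on $S$, counting isolated vertices. The number of pairs $(S,z)$ with a given $j$ is at most
$$2^n2^{|F|}m^j(2d+1)^n=e^{j\Lambda+O_\delta(n)}\quad\text{whp}.$$
Also $|A_0\cap B|=o(n)$ whp. So (6) gives $\Psi(S,z)\le\Lambda(|T|-|S|+j)+o(n\Lambda)$. By (5), $T$ has at least $g=\lceil\gamma n/2\rceil$ edges outside a spanning forest $T_0$.

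The forest $T_0$ and the label differences along its edges determine a set $N\subseteq B\setminus T_0$. It consists of the edges whose endpoints lie in one component of $T_0$ and have labels at distance at most $d$. We have $T\setminus T_0\subseteq N\subseteq G_z\cap B$.

Count the forests $T_0\subseteq F$, equipped with label differences, for which $|N|\le\delta'nk$ and $|N\cap F|\ge g$. Their expected number is at most
$$\big(1+(2d+1)\varepsilon\big)^{nk/2}\,(e\delta'nk\varepsilon/g)^g .$$
This tends to zero for a small enough constant $\delta'>0$. Thus $|G_z\cap B|>\delta'nk$ whp, and $\liminf\mathrm{ov}>0$.

**Necessity of $k\varepsilon\to\infty$.** Suppose $k\varepsilon$ is bounded. With probability bounded away from zero, the set $U$ of isolated vertices of $F$ has size $\Omega(n)$. Given $F$, $A$ and the positions outside $U$, the vertices of $U$ are arranged uniformly among the remaining positions.

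Each pair meeting $U$ then lies in $X$ with conditional probability at most $k/(|U|-1)=o(1)$. So any estimator finds, in expectation, only $o(nk)$ of the at least $k|U|/2$ lattice edges meeting $U$. This completes the proof of Theorem 2(b).

## 4. The second moment

From now on $\varepsilon\to0$. Let $L=dP/dQ$, and let $L_\pi$ and $L_F$ be the likelihood ratios given $\pi$ and given $F$. Put
$$\lambda_0=\frac{(p-q)^2}{r(1-r)},\quad K_0=1+\lambda_0\tau^2,\quad K_1=1-\lambda_0\tau(1-\tau),\quad K_2=1+\lambda_0(1-\tau)^2,$$
$$\lambda=\frac{\lambda_0}{K_1^2}\sim\frac{\varepsilon^2}\tau,\qquad y=\lambda\tau,\qquad\kappa=yk,\qquad M=\frac{ynk}2,\qquad\omega=y^2nk.$$

Let $\pi'$ be an independent copy of $\pi$, with lattice $X'$. The overlap $X\cap X'$ becomes $H=B\cap\sigma^{-1}B$, where $\sigma=\pi'\pi^{-1}$ is uniform. A vertex pair lying in exactly $i$ of the two lattices contributes the factor $K_i$ to $\mathbb E_QL_\pi L_{\pi'}$. Since $K_0K_2/K_1^2=1+\lambda$,
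$$\mathbb E_QL_\pi L_{\pi'}=R(1+\lambda)^{|H|},\qquad R=K_0^{\binom n2-nk}K_1^{nk}\le e^{-MK_1^2}=e^{-M+O(\omega)}.\tag{8}$$
The inequality uses $1+x\le e^x$, and it also shows $R\le1$. If $\theta=O(1)$, then
$$\varepsilon=O(n^{-1/3}),\qquad\kappa^3\asymp\theta^2\tau^2,\qquad\omega\asymp\kappa^2/\tau=O(\tau^{1/3}).\tag{9}$$

We will expand $(1+\lambda)^{|H|}=\sum_{T\subseteq H}\lambda^{|T|}$. The next lemma shows that $R$ cancels the contribution of forests up to a factor $1+o(1)$, even though $M$ may be a power of $n$. Let $Z_S$ be the sum of $\lambda^{|T|}$ over forests $T\subseteq H$ with no vertex in $S$.

**Lemma 6.** Suppose $\omega\to0$. Uniformly over sets $S$ and injections $\varphi:S\to\mathbb Z_n$,
$$\mathbb E\big[\mathbf 1\{\sigma|_S=\varphi\}Z_S\big]\le(1+o(1))\,e^M(3/n)^{|S|}.$$
For bounded $|S|$, the constant $3$ can be replaced by $1$.

*Proof.* Choose $t_0$ with $M+1\ll t_0\ll\min(n,1/y)$. This is possible because $y,\kappa,\omega\to0$. Call a forest *small* if it has at most $t_0$ edges.

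*Step 1: expansion for small forests.* Write $\mathbf 1\{\sigma(f)\in B\}=\tau+w_{\sigma(f)}$ and expand. This gives
$$\sum_{T\subseteq B\text{ small}}\lambda^{|T|}\Pr(T\subseteq H)\le(1+y)^{nk/2}\sum_{\alpha\subseteq B\text{ small}}\lambda^{|\alpha|}\Big|\mathbb E\prod_{f\in\alpha}w_{\sigma(f)}\Big|.\tag{10}$$
The prefactor is at most $e^M$. We show that the last sum is $1+o(1)$.

For a map $x$ on a finite set $V$,
$$\mathbf 1\{x\text{ is injective}\}=\sum_{g\in\mathrm{Sym}(V)}\mathrm{sgn}(g)\mathbf 1\{x\circ g=x\}.$$
So if $\alpha$ has $v$ vertices, then
$$\Big|\mathbb E\prod_{f\in\alpha}w_{\sigma(f)}\Big|\le(e/n)^v\sum_{g\in\mathrm{Sym}(V(\alpha))}|\hom(\alpha/g)|.$$
Here $\alpha/g$ is the multigraph obtained by identifying the vertices in each cycle of $g$, and
$$\hom(\Gamma)=\sum_{x:V(\Gamma)\to\mathbb Z_n}\ \prod_{uu'\in\Gamma}w_{x(u)x(u')}.$$

This quantity vanishes if $\Gamma$ has a loop or a vertex of degree one. It also factorizes over components. The last sum in (10) is therefore at most $e^W$, where $W$ is the sum of $\lambda^{|\alpha|}(e/n)^v|\hom(\alpha/g)|$ over those $(\alpha,g)$ with $\alpha/g$ connected, loopless and of minimum degree at least two.

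*Step 2: bounding $W$.* Suppose $\alpha$ has $t$ edges and $j$ components, so that $v=t+j\le2t$. Suppose $g$ has $b$ cycles. The conditions on $\alpha/g$ give $t\ge2$ and $b\le t$. We use three bounds.

* There are at most $n^j(2ek)^t/j!$ such forests.
* There are at most $2^vv^{v-b}$ such permutations, since their number is the coefficient of $x^b$ in $x(x+1)\cdots(x+v-1)$.
* Summing along a spanning tree gives $|\hom(\alpha/g)|\le n(2k)^{b-1}$.

The contribution of $(t,j,b)$ to $W$ is thus at most
$$C^t\,\frac nk\,y^tk^bv^{t-b}\,\frac{v^j}{j!}\le\frac nk\big(C'y(k+t)\big)^t.$$
Since $y(k+t_0)\to0$ and $k+t\le kt$,
$$W\le\frac nk\sum_{t\ge2}t^2(C'ykt)^2\,2^{-(t-2)}=O(\omega).$$
Hence the left side of (10) is at most $(1+o(1))e^M$.

*Step 3: fixing $\sigma$ on $S$.* Let $\mathrm{emb}(T)$ count the injections $V(T)\to\mathbb Z_n$ that send $T$ into $B$. Put $s=|S|$. If $T$ has $v$ vertices and avoids $S$, then
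$$\Pr(\sigma|_S=\varphi,\ T\subseteq H)\le\frac{\mathrm{emb}(T)}{(n)_{v+s}}=\frac{\Pr(T\subseteq H)}{(n-v)_s}.$$
For small $T$ we have $v=o(n)$. So $(n-v)_s\ge(n/3)^s$, and $(n-v)_s\sim n^s$ for bounded $s$.

For any forest with $t$ edges, $\mathrm{emb}(T)\le n^v\tau^t$. The displayed probability is then at most $(e/n)^s(e^2\tau)^t$. The forests that are not small therefore contribute at most $(e/n)^s\sum_{t>t_0}(e^2M)^t/t!=o((e/n)^s)$. ∎

For the rest of the paper, $\limsup I<1$. Along a subsequence, we are in one of three regimes:

* **Dense:** $\liminf c>0$ and $\varepsilon=O(\tau)$.
* **Sparse:** $c\to c_0\in(0,\infty]$ and $\varepsilon/\tau\to\infty$.
* **Subcritical:** $c\to0$.

## 5. The dense regime

Here $k\gtrsim\sqrt n$. Since $\rho(kp)\ge kp/2$, we have $kD/2\le(1-\gamma)\Lambda$ for some constant $\gamma>0$. Consequently $\lambda k=O(\Lambda)$ and $\kappa=O(\tau\Lambda)$, so $\theta\to0$ and $\omega\to0$.

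Fix a small $\delta>0$. Let $\mathcal E_\pi$ be the event that every $(S,z)$ induced by a dense pair satisfies
$$\ell(B\cap G_z)\le(kD/2+\delta\Lambda)|S|.$$
Given $\pi$, the summands are independent and bounded, with mean $D$ and variance $O(\lambda)$. By Bernstein's inequality, a given pair fails with probability at most $e^{-\Omega_\delta(\Lambda|S|)}$. By Lemma 4, $\mathcal E_\pi$ holds whp.

**Proposition 7.** For sufficiently small $\delta$,
$$\mathbb E_{\pi,\pi'}\mathbb E_Q[\mathbf 1_{\mathcal E_\pi}L_\pi L_{\pi'}]\le1+o(1).$$
The pairs $(\pi,\pi')$ for which $H$ has a nonempty core contribute $o(1)$.

*Proof.* In this proof $C$ does not depend on $\delta$. Let $S_0$ be the core of $H$, let $z$ be induced by $\sigma|_{S_0}$, and put $H_0=B\cap G_z$. By (3), $H_0\subseteq H[S_0]$ and $|H[S_0]\setminus H_0|\le3\delta k|S_0|$.

Bound the factors of $L_\pi$ on $H_0$ using $\mathcal E_\pi$, and then take the expectation. This gives
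$$\mathbb E_Q[\mathbf 1_{\mathcal E_\pi}L_\pi L_{\pi'}]\le e^{(kD/2+\delta\Lambda)|S_0|}\,R\,\frac{(1+\lambda)^{|H|}}{K_2^{|H_0|}}\le R\,\tau^{-(1-\gamma+C\delta)|S_0|}\sum_{T\subseteq H\setminus H[S_0]}\lambda^{|T|}.$$
The second step uses $\lambda k=O(\Lambda)$ and $(1+\lambda)/K_2=1+O(y)$.

Given $T$, let $S$ consist of $S_0$ and the vertices of all components of $T$ that meet $S_0$ or contain a cycle. The rest of $T$ is a forest avoiding $S$. The graph $T[S]$ contains a spanning *skeleton* $T'$ whose components are of two kinds:

* trees containing exactly one vertex of $S_0$;
* unicyclic graphs avoiding $S_0$.

In particular $|T'|=|S\setminus S_0|$. By (4), summing over the other edges of $T[S]$ costs at most $(1+\lambda)^{\delta k|T'|}\le\tau^{-C\delta|T'|}$. The sum over $T$ is thus at most $\sum_{T'}(\lambda\tau^{-C\delta})^{|T'|}Z_S$.

Now sum over $S_0$, $T'$ and $\sigma|_S$, and apply Lemma 6 and (8). For small $\delta$ we have $3e\kappa\tau^{-C\delta}\le\tau^{3/4}$. Counting each piece together with its images in $B$, we obtain the following.

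* The tree at each vertex of $S_0$ contributes a factor at most $\sum_{s\ge0}\tau^{3s/4}\le2$.
* The unicyclic components contribute a factor at most $\exp\big((n/k)^2\sum_{v\ge3}v^2\tau^{3v/4}\big)=1+o(1)$.
* By Lemma 4, the nonempty cores with their trees contribute at most $\sum_{v\ge1}(6C_\delta\tau^{\gamma-C\delta})^v=o(1)$.

The empty core contributes $1$, and both claims follow. ∎

## 6. The sparse and subcritical regimes

In these regimes we truncate on $F$. Let $(\pi',F')$ be an independent copy of $(\pi,F)$.

**Lemma 8.** Let $\mathcal A$ be a class of graphs closed under isomorphism and under taking subgraphs. Then
$$\mathbb E\big[\mathbf 1\{F\in\mathcal A\}\,\mathbb E_QL_FL_{F'}\ \big|\ \pi,\pi'\big]\le R\sum_{T\subseteq H,\ T\in\mathcal A}\lambda^{|T|}.$$

*Proof.* Weaken the condition $F\in\mathcal A$ to $F\cap F'\in\mathcal A$. Without the condition, the expectation factorizes over vertex pairs as in (8). For $f\in H$, the outcome $f\in F\cap F'$ contributes $\varepsilon^2/r$ to the factor $K_2$.

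The left side is therefore at most $R(1+\lambda)^{|H|}\Pr(H_s\in\mathcal A)$, where $H_s$ retains each edge of $H$ with probability $s=\varepsilon^2/(rK_2)$. Since $K_0=q^2/r+(1-q)^2/(1-r)$, we have
$$s\ge\frac{\lambda_0}{K_0K_2}=\frac{\lambda}{1+\lambda}.$$
Decreasing $s$ to $\lambda/(1+\lambda)$ can only increase $\Pr(H_s\in\mathcal A)$, and gives the stated sum. ∎

Put $\xi=\max(1,\lambda k/(1+c))$. We need a density bound $\bar\rho$ such that, for some constant $\gamma>0$,
$$e^{2+c}\,\kappa\,\xi^{\bar\rho-1}\le\tau^\gamma.\tag{11}$$

In the sparse regime, $\rho(c)\log(\varepsilon/\tau)\le(I+o(1))\Lambda$, and hence $c=o(\Lambda)$. Also $\xi\asymp\varepsilon/\tau$ and $\kappa=(1+c)\tau\xi$. So (11) holds whenever
$$\limsup\ \bar\rho\log(\varepsilon/\tau)/\Lambda<1.\tag{12}$$

For the rest of this section assume $\theta=O(1)$. We choose $\bar\rho$ as follows.

* In the sparse regime, (9) gives $\varepsilon\sim\kappa/c=O(\tau^{2/3})$. So $\bar\rho=(1+\eta)\max(2,\rho(c))$ satisfies (12) for a small constant $\eta>0$.
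* In the subcritical regime, $\bar\rho=2$ satisfies (11), because $\kappa\xi\le\kappa+\kappa^2/\tau=O(\tau^{1/3})$.

Let $\mathcal A$ be the class of graphs all of whose subgraphs have density less than $\bar\rho$.

**Lemma 9.** Whp $F\in\mathcal A$.

*Proof.* Count connected subgraphs of $F$ with $v\ge5$ vertices and $2v$ edges, by choosing a spanning tree and $v+1$ further edges. Their expected number is at most
$$n(ec)^{v-1}\big(e\varepsilon\min(v,k)\big)^{v+1}\le n(ec)^2(e\varepsilon v)^4\big(e^2c\,\varepsilon\min(v,k)\big)^{v-3}.$$
We have $nc^2\varepsilon^4\to0$. So whp every subgraph on $v$ vertices has density less than $2$, for all $v$ with
$$e^2c\,\varepsilon\min(v,k)\le1/2.\tag{13}$$
This settles the subcritical regime. In the sparse regime, $k=c/\varepsilon\gtrsim n^{1/3}$.

Suppose $c\to\infty$. Then (13) covers $v\le\log n$. For larger $v$, a connected subgraph of density at least $\bar\rho\ge(1+\eta)c/2$ exists with probability at most
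$$n(ec)^{v-1}\Pr\big(\mathrm{Bin}(kv/2,\varepsilon)\ge(1+\eta)cv/2-v\big)\le ne^{-\Omega(cv)}.$$
The sum over $v>\log n$ tends to zero.

Suppose instead $c_0<\infty$. Put $h(W)=\max_{S\subseteq W}(|F[S]|-\rho(c_0)|S|)$. By (2) and uniform integrability, $\mathbb Eh(\mathbb Z_n)=o(n)$. The function $h$ is superadditive over disjoint sets. Hence $\mathbb Eh(W)=o(k)$ for every arc $W$ of $bk$ vertices, where $b$ is a fixed integer.

The edge-exposure martingale of $h(W)$ has increments at most $1$ and total conditional variance $O(k)$. By Freedman's inequality, $\Pr(h(W)>\mathbb Eh(W)+k^{2/3})\le e^{-\Omega(k^{1/3})}$. So whp $h(W)=o(k)$ for all $n$ such arcs.

Sets not covered by (13) have $\Omega(k)$ vertices. Therefore every subset of such an arc has density at most $\max(2,\rho(c_0))+o(1)$. For an arbitrary set $S$, sum this bound over its intersections with the $n$ arcs. Each vertex is counted $bk$ times, and each edge at least $(b-1)k$ times. Taking $b$ large finishes the proof. ∎

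**Proposition 10.** Suppose $\theta\to\theta_0<\infty$, and that $\theta_0=0$ or $k\to\infty$. Then
$$\mathbb E\big[\mathbf 1\{F\in\mathcal A\}\,\mathbb E_QL_FL_{F'}\big]\le e^{\theta_0^2}+o(1).$$

*Proof.* Let $U_v$ be the sum of $\lambda^{|T|}\mathrm{emb}(T)n^{-v}$ over connected graphs $T\subseteq B$ in $\mathcal A$ that have $v$ vertices and contain a cycle.

Such a graph consists of a spanning tree, one more edge, and $i=|T|-v\le(\bar\rho-1)v$ further edges. Also $\mathrm{emb}(T)\le nk^{v-1}$. By (1) and (11),
$$U_v\le v^2\Big(\frac nk\Big)^2(e\kappa)^v\sum_{i\le(\bar\rho-1)v}\frac{(\lambda kv/2)^i}{i!}\le4v^2\tau^{\gamma v-2}.$$
Thus $\sum_{v>3/\gamma}4^vU_v=o(1)$.

For fixed $v$, there are only $O(1)$ choices for the non-tree edges. Hence $U_v=O(\theta^2\kappa^{v-3}\max_i\lambda^i)$. In the sparse regime, $\lambda\asymp\theta/(c\sqrt k)\to0$. In the subcritical regime,
$$i\le\min\Big(v-1,\binom v2-v\Big)\le2(v-3),\qquad \kappa\lambda^2\asymp\theta^2/k^2.$$
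In both regimes, for fixed $v\ge4$,
$$U_v=O\big(\theta^2(\kappa+\theta^2/k^2)^{v-3}\big)=o(1).$$
Triangles contribute $U_3=6\big(nk(k-2)/8\big)^2\lambda^3n^{-3}=(1+o(1))\theta^2$.

In Lemma 8, split $T$ into the union $T_1$ of its components that contain a cycle, and a forest avoiding $V(T_1)$. Sum over $T_1$ and its embeddings, and apply Lemma 6 and (8). We obtain the bound
$$(1+o(1))\sum_{v\ge0}\chi_v\,[x^v]\exp\Big(\sum_{j\ge3}U_jx^j\Big),$$
where $\chi_v\le3^v$, and $\chi_v=1$ for $v$ below any fixed bound. Since $\sum_j4^jU_j=O(1)$, the terms with $v>v_0$ contribute $O((3/4)^{v_0})$. The other terms contribute at most $\exp(\sum_jU_j)\to e^{\theta_0^2}$. Let $v_0\to\infty$. ∎

## 7. Proofs of Theorem 1(b), Theorem 1(c) and Corollary 3

Let $\tilde L=\mathbb E_\pi[\mathbf 1_{\mathcal E_\pi}L_\pi]$ in the dense regime, and $\tilde L=\mathbb E_F[\mathbf 1\{F\in\mathcal A\}L_F]$ otherwise. We have proved
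$$0\le\tilde L\le L,\qquad\mathbb E_Q(L-\tilde L)\to0,\qquad\mathbb E_Q\tilde L^2\le e^{\theta_0^2}+o(1).$$
If $\theta_0=0$, then $\tilde L\to1$ in $L^2(Q)$. This proves (b).

If $\theta_0>0$, the dense regime cannot occur. So $c=O(\log n)$, and $\theta\asymp c^3nk^{-5/2}$ gives $k\le n^{2/5+o(1)}$.

By Ruciński's theorem [R], the triangle count of $G(n,r)$ is asymptotically normal when $nr\to\infty$ and $r\to0$. The centred count differs from the signed count by a term of variance $O(n^3r^4+n^4r^5)=o(k^3)$. Hence $Y\Rightarrow N(0,1)$ under $Q$. By Lemma 5, $Y\Rightarrow N(\theta_0,1)$ under $P$.

Let $g(x)=e^{\theta_0x-\theta_0^2/2}$ and $g_b=\min(g,b)$, and let $Z$ be standard normal. Then $\mathbb Eg(Z)^2=e^{\theta_0^2}$ and
$$\mathbb E_Q[\tilde Lg_b(Y)]=\mathbb E_Pg_b(Y)+o(1)\to\mathbb E[g(Z)g_b(Z)].$$
Expanding the square gives
$$\limsup\mathbb E_Q(\tilde L-g_b(Y))^2\le\mathbb E(g(Z)-g_b(Z))^2.$$
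Letting $b\to\infty$, we get $\mathrm{TV}(P,Q)\to\frac12\mathbb E|g(Z)-1|=2\Phi(\theta_0/2)-1$. The test $Y>\theta_0/2$ attains this value. This proves (c).

For Corollary 3, note that $\log(dQ/dQ_0)$ is an affine function of the edge count. The standardized shift of that count is $(1+o(1))\nu$. By the central limit theorem, $\mathrm{TV}(Q,Q_0)=2\Phi(\nu/2)-1+o(1)$, and $Q$ and $Q_0$ are mutually contiguous when $\nu$ is bounded.

Part (a) follows from contiguity if $\nu$ is bounded, and from the edge-count test if $\nu\to\infty$. Part (b) follows from the triangle inequality. In part (c), $\nu=O(c\sqrt\tau)\to0$. ∎

## 8. Proof of Theorem 2(a)

We no longer assume $\theta=O(1)$. In the subcritical regime, monotonicity lets us increase $\varepsilon$ to $1/k$. This preserves $\limsup I<1$. Indeed, at $\varepsilon=1/k$ we have $I\le1-(\log k)/\Lambda+o(1)$ if $\varepsilon/\tau\to\infty$, and $I=O(1/\Lambda)$ if $\varepsilon=O(\tau)$. So only the dense and sparse regimes remain, and $\varepsilon\to0$ in both.

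Let $X''$ be drawn from the posterior law of $X$ given $A$. By Cauchy–Schwarz, $\mathrm{ov}^2\le\mathbb E|X\cap X''|/|X|$. It therefore suffices to show that $\Pr(|X\cap X''|\ge\zeta nk)\to0$ for each small fixed $\zeta>0$.

Let $h$ denote the latent variable, either $\pi$ or $(\pi,F)$. Consider the joint law of $A$, $h$ and a posterior sample $h'$. Its density with respect to $Q$ times two independent priors is $L_hL_{h'}/L$. Also $P(L\le s)\le s$. So for any event $\mathcal E$ and any $s>0$,
$$\Pr(|X\cap X''|\ge\zeta nk)\le\Pr(\mathcal E^c)+s+\frac1s\,\mathbb E\Big[\mathbf 1\{|H|\ge\zeta nk\}\,\mathbb E_Q[\mathbf 1_{\mathcal E}L_hL_{h'}]\Big].\tag{14}$$
It remains to find an event $\mathcal E$ that holds whp and makes the last expectation tend to zero.

**Dense regime.** Take $\mathcal E=\mathcal E_\pi$ with $\delta<\zeta$ small. By (4), $|H|\ge\zeta nk$ forces a nonempty core, so Proposition 7 applies.

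**Sparse regime.** Take $\bar\rho=(1+\eta)\rho(c)$, with $\eta$ small enough that (12), and hence (11), holds. Whp,
$$|F[S]|\le\bar\rho|S|+o(n)\quad\text{for all }S.\tag{15}$$
For $c_0<\infty$, this follows from (2). For $c\to\infty$, (12) gives $k\ge n^{1/2-o(1)}$, so $\theta\to0$ and Lemma 9 applies.

For each fixed $j$, the expected number of $j$-cycles in $F$ is at most $nc^j/k=o(n)$. So whp $F$ has only $o(n)$ vertex-disjoint cycles. Let $\operatorname{rk}T$ be the number of edges in a spanning forest of $T$. Applying (15) to the union of the components of $T$ that contain a cycle, we find that whp
$$|T|\le\bar\rho\,(\operatorname{rk}T+\eta_nn)\quad\text{for all }T\subseteq F,$$
for some sequence $\eta_n\to0$. Take this event as $\mathcal E$, and apply Lemma 8 with $R\le1$. We split the resulting sum according to $t=\operatorname{rk}T$.

*Terms with $t\ge\zeta n/4$.* Drop the indicator of $|H|\ge\zeta nk$. A given spanning forest lies in $H$ with probability at most $(e^2\tau)^t$. Choose the forest, and then sum over the remaining edges using (1). The terms of rank $t$ contribute at most
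$$\frac{(e^2M)^t}{t!}\;\xi^{(\bar\rho-1)t+\bar\rho\eta_nn}\,e^{(1+c)n}\le\tau^{\gamma t}e^{o(n\Lambda)}.$$
Here we used (11), (12), $M/t=O(\kappa)$ and $c=o(\Lambda)$. The sum over $t\ge\zeta n/4$ tends to zero.

*Terms with $t<\zeta n/4$.* These graphs have at most $\bar\rho\zeta n/2$ edges. By (1) and (12), their total weight, for every $H$, is at most
$$\xi^{\bar\rho\zeta n/2}e^{(1+c)n}\le e^{(\zeta/2+o(1))n\Lambda}.$$
By (4) with $\delta=\zeta/2$, the event $|H|\ge\zeta nk$ forces a core of at least $\zeta n$ vertices. By Lemma 4, its probability is at most
$$\sum_{v\ge\zeta n}(eC_\delta k/n)^v=e^{-(\zeta-o(1))n\Lambda}.$$
The product of these two bounds tends to zero. Letting $n\to\infty$ and then $s\to0$ in (14) completes the proof. ∎
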